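\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}{\bf{Remark}}[section]

\newcommand{\cl}{\mathcal}
\newcommand{\bb}{\mathbb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\boldsymbol{1}}
\numberwithin{equation}{section}

\title{Van der Waerden and Szemer\'edi theorems for the Brownian zero set and stable regenerative sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which translation-invariant linear patterns occur in a stable regenerative set, in all its subsets of positive local time, and in some class of each of its countable Borel colourings. The last two properties have the same threshold, at which the colouring theorem holds and the density theorem fails. For arbitrary colourings the theorem fails at every index. In particular, the Brownian zero set contains three-term but no four-term arithmetic progressions. Each of its countable Borel colourings has a monochromatic three-term progression, although it is a union of two algebraically independent sets. The proofs use random covering and intersection local times along linear subspaces.
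\end{abstract}

\textbf{MSC Classification (2020)}: 60G17, 60D05, 05D10, 03E15.

\section{Introduction}\label{Sec:Intro}

The theorems of van der Waerden and Szemer\'edi remain true inside sparse random sets of integers. Retain each element of $\{1,\ldots,n\}$ independently with probability $p$, and fix $k\ge3$. Arithmetic progressions of length $k$ appear when $p$ has order $n^{-2/k}$. R\"odl and Ruci\'nski \cite{RR95,RR97} proved that $n^{-1/(k-1)}$ is the threshold for every colouring with a fixed number of colours to have a monochromatic progression. Conlon and Gowers \cite{CG} and Schacht \cite{Sch} found the same threshold for every subset of fixed relative density to contain one.

On the real line, dimension alone does not force progressions \cite{Kel}. Quantitative Fourier decay can do so \cite{LP}, but being a Salem set is not enough \cite{Shm}. Sharp results are known for two random models. Shmerkin and Suomala \cite{SS} treated fractal percolation. On the line, with dimension $s$, they showed that $k$-term progressions exist exactly when $s>1-2/k$, and that they exist in every subset of positive natural measure exactly when $s>1-1/(k-1)$. They expected their method to apply to Poisson cutout sets as well. Benjamini and Kozma \cite{BK} showed that the longest progression in the trace of three-dimensional Brownian motion has five terms. Kosenko, Medina and Yavicoli \cite{KMY} treat Brownian traces in all dimensions $d\ge3$ and general point configurations, critical cases included.

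These results do not cover the zero set
\[
Z=\{t>0:\ B_t=0\}
\]
of linear Brownian motion, for which the problem of arithmetic progressions was raised by Fouch\'e \cite[Section 4]{Fou}. This set has dimension $1/2$, so it lies exactly on the existence threshold for $k=4$ and on the density threshold for $k=3$. The analogue of the R\"odl--Ruci\'nski theorem is a further question. Above the density threshold, measurable colourings are handled by the density theorem. At the threshold that argument is unavailable, and to our knowledge the colouring problem has not been decided there for any of these models.

We solve these problems for the $\beta$-stable regenerative set $R$ of every index $\beta\in(0,1)$, which includes $Z$ as the case $\beta=1/2$. Theorem \ref{Thm:main} covers all translation-invariant linear systems. For $k$-term progressions it reads as follows.
\begin{center}
\begin{tabular}{ll}
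\hline
Almost surely there is a progression & if and only if\\
\hline
in $R$ & $\beta>1-2/k$\\
in every Borel subset of positive local time & $\beta>1-1/(k-1)$\\
in some class of every countable Borel colouring & $\beta\ge1-1/(k-1)$\\
in some class of every finite colouring & never\\
\hline
\end{tabular}
\end{center}
The first two rows agree with fractal percolation, and their proofs follow the general lines of \cite{SS}. The last two rows are the main contribution. They show that the colouring and density theorems separate at the endpoint, and that the colouring theorem depends on a definability assumption.

The last row follows from a lower bound for the transcendence degree of all finite subsets of $R$. For the third row, we show that every finite tree of progressions still occurs in $R$ at the endpoint. Moreover, suitable occurrences can always be split into nearby occurrences of the next tree. In the limit $R$ contains a continuous image of a hypergraph version of the graph $G_0$ of Kechris, Solecki and Todorcevic \cite{KST,Lec}, which has no countable Borel colouring.

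Section \ref{Sec:Prelim} fixes notation and records two elementary estimates. The theorems are stated in Section \ref{Sec:Main} and proved in Section \ref{Sec:Pf}.

\section{Preliminaries}\label{Sec:Prelim}

We fix $\beta\in(0,1)$ and put $\gamma=1-\beta$.

\subsection{Linear patterns}

Let $I$ be a finite set. A vector $x\in\bb R^I$ is \emph{injective} if its coordinates are pairwise distinct. We write $|x|$ for the maximum norm, $\one=(1,\ldots,1)$ and $[k]=\{1,\ldots,k\}$. For a linear subspace $V\subset\bb R^I$ and $S\subset I$, let $r(S)=r_V(S)$ be the dimension of the projection of $V$ onto the coordinates in $S$.

\begin{Def}
A \emph{pattern} is a proper linear subspace $V$ of $\bb R^k$ which contains $\one$ and an injective vector. A \emph{copy} of $V$ in a set $A\subset\bb R$ is an injective vector in $V\cap A^k$. We set
\[
\theta_0=\min_{S\ne\emptyset}\frac{r(S)}{|S|},\qquad
\theta_1=\min_{|S|\ge2}\frac{r(S)-1}{|S|-1}.
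\]
\end{Def}

By definition,
\begin{equation}\label{eq:theta}
r(S)\ge1+\theta_1(|S|-1),\qquad \emptyset\ne S\subset[k],
\end{equation}
and $0<\theta_1\le\theta_0<1$. Arithmetic progressions correspond to the span of $\one$ and $(1,\ldots,k)$. In that case $r(S)=\min(|S|,2)$, so $\theta_0=2/k$ and $\theta_1=1/(k-1)$.

For a countable field $K\subset\bb R$ and a finite set $X\subset\bb R$, let $d(X)$ be the transcendence degree of $K(X)$ over $K$. When a pattern $V$ is given, we take $K$ to be generated by the entries of a basis of $V$. The linear relations among the coordinates on $V$ are then defined over $K$. Hence for $x\in V$ and $P\subset S\subset[k]$,
\begin{equation}\label{eq:trdeg}
d\big(X\cup\{x_i:i\in S\}\big)\le d(X)+r(S)-r(P)\quad\text{if } x_i\in K(X)\text{ for all }i\in P.
\end{equation}

A subspace $V\subset\bb R^I$, not necessarily proper, is \emph{admissible} if it contains $\one$ and an injective vector, and
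\[
r_V(S)>\gamma|S|\quad\text{for all nonempty }S\subset I.
\]
The next lemma is a power counting estimate of a standard type.

\begin{Lem}\label{Lem:power}
Let $V\subset\bb R^I$ be admissible, let $\lambda$ be a Lebesgue measure on $V$, and put $h(u)=\prod_{j\in I}|u_j|^{-\gamma}$.
\begin{enumerate}[(a)]
\item $\int_{|u|\le1}h\,d\lambda<\infty$.
\item Let $i\in I$, and suppose that $r(S\cup\{i\})-1>\gamma|S|$ for all nonempty $S\subset I\setminus\{i\}$. Then there is a constant $c$ such that $\int_{|u|\le1,\,|u_i|\le\epsilon}h\,d\lambda\le c\,\epsilon^{\beta}$ for all $\epsilon\in(0,1]$.
\end{enumerate}
\end{Lem}
\begin{proof}
Take $P=\emptyset$ in (a) and $P=\{i\}$ in (b), and put $\varrho(S)=r(S\cup P)-|P|$. There is $\vartheta<1$ with $\gamma|S|\le\vartheta\varrho(S)$ for all $S\subset I\setminus P$.

Let $u\in V$ have $|u|\le1$ and no zero coordinate. List $I\setminus P$ as $j_1,\ldots,j_m$ so that the numbers $a_l=-\log|u_{j_l}|$ are nonincreasing, and put $a_{m+1}=0$. Let $\varrho_l=\varrho(\{j_1,\ldots,j_l\})$, $\varrho_0=0$ and $B=\{j_l:\varrho_l>\varrho_{l-1}\}$. Summation by parts gives
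\[
\gamma\sum_l a_l=\sum_l\gamma l\,(a_l-a_{l+1})\le\vartheta\sum_l\varrho_l\,(a_l-a_{l+1})=\vartheta\sum_{l:\,j_l\in B}a_l.
\]
Thus $\prod_{j\notin P}|u_j|^{-\gamma}\le\prod_{j\in B}|u_j|^{-\vartheta}$. The coordinates indexed by $B\cup P$ form a linear coordinate system on $V$, and there are finitely many possible sets $B$. Integrating each bound in its own coordinate system proves both claims.
\end{proof}

\subsection{Stable regenerative sets and local time}

We refer to \cite{Ber} for background. Let $(\sigma_t)_{t\ge0}$ be the subordinator with $\E e^{-s\sigma_t}=e^{-ts^\beta}$. Its closed range is the $\beta$-stable regenerative set. We remove the origin and write
\[
R=\overline{\{\sigma_t:t\ge0\}}\setminus\{0\}.
\]
The \emph{local time} $L$ is the image of Lebesgue measure under $t\mapsto\sigma_t$. It has no atoms, and its support is $R\cup\{0\}$. When $\beta=1/2$, the pair $(R,L)$ has the law of the Brownian zero set and a constant multiple of its local time.

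For each fixed $t$, the process $\sigma_{t+\cdot}-\sigma_t$ has the law of $\sigma$. In particular $(R-\sigma_t)\cap(0,\infty)$ has the law of $R$.

Let $D_n(F)$ be the number of intervals $[j2^{-n},(j+1)2^{-n})$, $j\in\bb Z$, which meet $F$. The following bound is a weak form of Kingman's description of local time as a Minkowski content \cite{Kin}.

\begin{Lem}\label{Lem:box}
There is a constant $c$ such that almost surely, for all compact $F\subset R$,
\[
\limsup_{n\to\infty}2^{-n\beta}D_n(F)\le c\,L(F).
\]
\end{Lem}
\begin{proof}
The variable $\tau=\inf\{t:\sigma_t>1\}$ is positive and satisfies $\Prob(\tau>t)\le e^{1-t}$. Fix $0\le s<t$ and $\epsilon=2^{-n}$. Put $t_0=s$ and $t_{l+1}=\inf\{u>t_l:\sigma_u>\sigma_{t_l}+\epsilon\}$. The increments $t_{l+1}-t_l$ are independent copies of $\epsilon^\beta\tau$.

For $m=\lceil2(t-s)/(\epsilon^\beta\E\tau)\rceil$, Chebyshev's inequality gives $\Prob(t_m\le t)=O(\epsilon^\beta)$. If $t_m>t$, then $\overline{\sigma([s,t])}$ is covered by $m$ closed intervals of length $\epsilon$. By the Borel--Cantelli lemma, almost surely for all rational $0\le s<t$,
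\[
\limsup_{n\to\infty}2^{-n\beta}D_n\big(\overline{\sigma([s,t])}\big)\le4(t-s)/\E\tau.
\]
The image of $F$ under $x\mapsto L([0,x])$ is a compact set of Lebesgue measure $L(F)$. Cover it by finitely many rational intervals $(s,t)$ whose total length is arbitrarily close to $L(F)$. The corresponding sets $\overline{\sigma([s,t])}$ cover $F$.
\end{proof}

\section{Main results}\label{Sec:Main}

Recall that $\gamma=1-\beta$ is the codimension of $R$.

\begin{Thm}\label{Thm:main}
Let $V$ be a pattern. The following statements hold almost surely.
\begin{enumerate}[(a)]
\item $R$ contains a copy of $V$ if and only if $\gamma<\theta_0$.
\item If $\gamma<\theta_1$, then every Borel set $A\subset R$ with $L(A)>0$ contains a copy of $V$. If $\gamma\ge\theta_1$, then some Borel set $A\subset R$ with $L(R\setminus A)=0$ contains none.
\item If $\gamma\le\theta_1$, then whenever $R$ is a countable union of Borel sets, one of these sets contains a copy of $V$. If $\gamma>\theta_1$, then $R$ is a finite union of Borel sets which contain none.
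\item For every $\gamma$, the set $R$ is a union of $\lceil1/\gamma\rceil$ sets which contain no copy of $V$.
\end{enumerate}
\end{Thm}

All the negative assertions are deduced from the next result.

\begin{Thm}\label{Thm:alg}
Let $K$ be a countable subfield of $\bb R$. The following statements hold almost surely.
\begin{enumerate}[(a)]
\item Every nonempty finite set $X\subset R$ satisfies $d(X)>\gamma|X|$.
\item $R$ is a union of $\lceil1/\gamma\rceil$ sets, each algebraically independent over $K$. It is not a union of fewer sets, each linearly independent over $\bb Q$.
\end{enumerate}
\end{Thm}

Both theorems are proved in Section \ref{Sec:Pf}. For $\gamma=1/2$ they give the following.

\begin{Cor}\label{Cor:BM}
Almost surely the Brownian zero set $Z$ has all of the following properties.
\begin{enumerate}[(a)]
\item It contains three-term arithmetic progressions and no four-term progression.
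\item It has a Borel subset of full local time with no three-term progression.
\item Every Borel colouring of $Z$ with countably many colours has a monochromatic three-term progression.
\item It is a union of two sets, each algebraically independent over $\bb Q$.
\end{enumerate}
\end{Cor}

\begin{Rem}
At $\gamma=\theta_1$, the word ``Borel'' in Theorem \ref{Thm:main}(c) cannot be replaced by ``$L$-measurable and having the Baire property in $R$''. Indeed, the proof of (b) gives a set $A$ without copies such that $R\setminus A$ is $\sigma$-compact and $L$-null, hence meagre in $R$. Use one colour on $A$, and colour $R\setminus A$ by (d). Thus the endpoint case of (c) cannot be obtained by applying measure or category directly to $R$. By (d), it cannot be obtained from finite subsets of $R$ either.
\end{Rem}

\begin{Rem}
Reiher, R\"odl and Sales \cite{RRS} constructed sets of integers which satisfy van der Waerden's theorem, although each of their finite subsets has a progression-free part of a fixed positive proportion. By Corollary \ref{Cor:BM}, the Brownian zero set is a natural Borel analogue, with proportion $1/2$. The function $d(X)-\gamma|X|$ in Theorem \ref{Thm:alg} has the form of a Hrushovski predimension. For $\gamma=1/2$ it is, up to a factor, the one used by Poizat \cite{Poi}.
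\end{Rem}

\begin{Rem}
The equation $x_1+x_2=x_3+x_4$ has $\theta_0=3/4$ and $\theta_1=2/3$. So it has solutions in distinct points of $R$ exactly when $\beta>1/4$, and the Borel colouring theorem holds for it exactly when $\beta\ge1/3$. Adding the origin to $Z$ creates no four-term progression, since $y$ and $2y$ cannot both lie in $Z$ by Theorem \ref{Thm:alg}(a). In Theorem \ref{Thm:main} the null set may depend on $V$. We do not treat uncountable families of patterns simultaneously, as is done for fractal percolation in \cite{SS}.
\end{Rem}

\section{Proofs}\label{Sec:Pf}

The letter $c$ denotes positive constants which may differ between occurrences. The probability space is taken to be complete, so projections of jointly measurable sets are events.

\subsection{Random covering and intersection local times}

Let $\cl N$ be a Poisson process on $\bb R\times(0,\infty)$ with intensity $\gamma\,dy\,z^{-2}dz$. We identify its point $(y,z)$ with the open interval $(y,y+z)$, called a \emph{covering interval}. The law of this family of intervals is invariant under translations and dilations. For $n\ge0$, let $\cl F_n$ be generated by the covering intervals with $z\ge2^{-n}$, and set
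\[
R_n=(0,\infty)\setminus\bigcup_{y>0,\ z\ge2^{-n}}(y,y+z),\qquad
C_n=\bb R\setminus\bigcup_{2^{-n}\le z<1}(y,y+z),\qquad C=\bigcap_nC_n.
\]
The set $\bigcap_nR_n$ has the law of $R$; see \cite{Man} and \cite[Example 1]{FFS}. After extending the probability space, we may assume that $R=\bigcap_nR_n$.

The stationary sets $C_n$ have independent restrictions to sets at mutual distance at least $1$. With $\epsilon=2^{-n}$ and $0<|x-x'|\le1$, we have
\begin{align}
\Prob(x\in C_n)&=\exp\Big(-\gamma\int_\epsilon^1z^{-1}dz\Big)=\epsilon^\gamma,\label{eq:one}\\
\Prob(x,x'\in C_n)&=\epsilon^{2\gamma}\exp\Big(\gamma\int_\epsilon^1(z-|x-x'|)_+\,z^{-2}dz\Big)\le\epsilon^{2\gamma}|x-x'|^{-\gamma},\label{eq:two}\\
\Prob([x-\epsilon,x+\epsilon]\subset C_n)&=\exp\Big(-\gamma\int_\epsilon^1(z+2\epsilon)z^{-2}dz\Big)\ge e^{-2\gamma}\epsilon^\gamma.\label{eq:nbhd}
\end{align}

Our first lemma adapts the usual extinction argument for critical branching processes.

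\begin{Lem}\label{Lem:polar}
Let $F\subset(0,\infty)^m$ be a compact set of injective vectors. Suppose that $F$ can be covered by $O(\epsilon^{-\gamma m})$ cubes of side $\epsilon$ as $\epsilon\to0$. Then $F\cap R^m=\emptyset$ almost surely.
\end{Lem}
\begin{proof}
Choose $\delta>0$ such that the coordinates of every point of $F$ are at least $4\delta$, and at least $4\delta$ apart. For $\epsilon=2^{-n}<\delta$, cover $F$ by $O(\epsilon^{-\gamma m})$ closed cubes $J_1\times\cdots\times J_m$ of side $\epsilon$, each meeting $F$. Call such a cube \emph{alive} if no $J_i$ is contained in a covering interval with $y>0$. This is an event in $\cl F_n$, and every cube which meets $R^m$ is alive.

The covering intervals of length at most $\delta$ which contain $J_i$ all have $y>0$. Their total intensity is
\[
\gamma\int_\epsilon^\delta(z-\epsilon)z^{-2}dz\ge\gamma\big(\log(\delta/\epsilon)-1\big),
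\]
and these families are disjoint for different $i$. Hence a cube is alive with probability at most $(e\epsilon/\delta)^{\gamma m}$. The number $M_n$ of alive cubes therefore has bounded mean. By Fatou's lemma, $\liminf_nM_n<\infty$ almost surely.

Split the side $J_1$ of each alive cube into four equal intervals. Each of these is contained in a covering interval with $\epsilon/2<z<\epsilon$ with probability $p=1-e^{-\gamma(\log2-1/4)}>0$. These events are increasing in $\cl N$ and independent of $\cl F_n$. The Harris inequality for Poisson processes \cite[Theorem 20.4]{LPe} gives
\[
\Prob(F\cap R^m=\emptyset\mid\cl F_n)\ge p^{4M_n}.
\]
By L\'evy's zero--one law, the left side converges to the indicator of $\{F\cap R^m=\emptyset\}$. The right side has a positive upper limit, so this indicator equals $1$ almost surely.
\end{proof}

A vector $x\in\bb R^I$ is \emph{thick} if, for infinitely many $n$,
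\begin{equation}\label{eq:thick}
[x_i-2^{-n},x_i+2^{-n}]\subset R_n\quad\text{for all }i\in I.
\end{equation}
It is \emph{$C$-thick} if the same holds with $C_n$ in place of $R_n$. A thick injective vector is called \emph{good}. The coordinates of a good vector are distinct points of $R$.

Let $V\subset\bb R^I$ be admissible and let $m=|I|$. Call $a\in V$ \emph{spread} if its coordinates are at least $3$ apart. For such $a$, put $U(a)=\{x\in V:|x-a|\le1/2\}$. Normalize Lebesgue measure $\lambda$ on $V$ by $\lambda(U(a))=1$, and define measures on $U(a)$ by
\[
\Lambda_n(dx)=2^{n\gamma m}\,1\{x_i\in C_n\text{ for all }i\in I\}\,\lambda(dx).
\]
This is the martingale scheme used for local times of stable regenerative sets and their intersections in \cite{BP,BOW,Bai}, with the subspace $V$ in place of the diagonal.

\begin{Lem}\label{Lem:Lambda}
Almost surely, $\Lambda_n$ converges weakly to a finite measure $\Lambda$ carried by $U(a)\cap C^I$. Moreover:
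\begin{enumerate}[(a)]
\item With probability at least $c(V,\gamma)>0$, the measure $\Lambda$ gives positive mass to the $C$-thick vectors. The constant does not depend on $a$.
\item If $i$ satisfies the hypothesis of Lemma \ref{Lem:power}(b), then $\E(\Lambda\times\Lambda)\{|x_i-x_i'|<\epsilon\}\le c\,\epsilon^\beta$ for $\epsilon\in(0,1]$.
\end{enumerate}
\end{Lem}
\begin{proof}
Write $U=U(a)$. The restrictions of the covering by intervals with $z<1$ to the sets $[a_i-1,a_i+1]$ are independent. By \eqref{eq:one}, the density of $\Lambda_n$ at each $x\in U$ is a martingale with mean one. Martingale convergence, applied to a countable dense set of continuous functions on $U$, gives the weak limit $\Lambda$. It is carried by each closed set $U\cap C_n^I$. By \eqref{eq:two},
\begin{equation}\label{eq:second}
\E(\Lambda_n\times\Lambda_n)(dx,dx')\le h(x-x')\,\lambda(dx)\lambda(dx').
\end{equation}
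Part (b) follows from \eqref{eq:second}, Lemma \ref{Lem:power}(b), the portmanteau theorem for open sets and Fatou's lemma. Lemma \ref{Lem:power}(a) gives $\E\Lambda_n(U)^2\le M$ and $\E\Lambda(U)^2\le M$, where $M<\infty$ does not depend on $a$.

For $j\ge1$, let $G_j$ be the set of $x\in U$ such that $[x_i-2^{-j},x_i+2^{-j}]\subset C_j$ for all $i$. This set is closed and $\cl F_j$-measurable. Thus $(\Lambda_n(G_j))_{n\ge j}$ is an $L^2$-bounded martingale, and its limit is at most $\Lambda(G_j)$. By \eqref{eq:nbhd},
\[
\E\Lambda(G_j)\ge\E\Lambda_j(G_j)=2^{j\gamma m}\,\E\lambda(G_j)\ge e^{-2\gamma m}.
\]
The reverse Fatou lemma for the finite measure $\Prob(d\omega)\Lambda(dx)$ gives $\E\Lambda(\limsup_jG_j)\ge e^{-2\gamma m}$. By the Cauchy--Schwarz inequality, $\Lambda(\limsup_jG_j)>0$ with probability at least $e^{-4\gamma m}/M$. This proves (a).
\end{proof}

The next lemma is the main step. It allows the coordinates of \emph{every} good vector to be split, so it can be applied to vectors chosen after $R$ is known.

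\begin{Lem}\label{Lem:split}
\begin{enumerate}[(a)]
\item Almost surely there is a good point in $\bb R$.
\item Let $V\subset\bb R^I$ and $W\subset\bb R^J$ be admissible. Let $\phi:J\to I$ be a map such that $x\circ\phi\in W$ for all $x\in V$. Then almost surely, for every good $x\in V$, the vector $x\circ\phi$ is a limit of good vectors of $W$.
\end{enumerate}
\end{Lem}
\begin{proof}
(a) By Lemma \ref{Lem:Lambda}(a) with $V=\bb R$ and $a=2$, there is a $C$-thick point in $[3/2,5/2]$ with positive probability. Independently, with probability $e^{-3\gamma}$, no covering interval has $0<y<3$ and $z\ge1$. When both events occur, $(0,3)$ contains a thick point.

By dyadic scaling, the decreasing events that $(0,3\cdot2^{-j})$ contains a thick point all have the same positive probability. For every $\delta>0$, their intersection is determined by the restriction of $\cl N$ to $\{0<y<\delta\}$. So it has probability one by Kolmogorov's zero--one law.

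(b) Fix an open box $O\subset\bb R^J$ with rational vertices. Let $E$ be the event that $O\cap W$ contains a good vector. It suffices to show that $E$ occurs almost surely on the event that some good $x\in V$ has $x\circ\phi\in O$.

Fix a countable dense subset $V'$ of $V$, a spread vector $b\in W$, and a power of two $q\ge2|b|+2$. For $\epsilon=2^{-n}$, let $H_n\in\cl F_n$ be the event that some $x'\in V'$ has the following three properties:
\begin{enumerate}[(i)]
\item its coordinates are at least $2\epsilon$ apart;
\item the \emph{windows} $[x_i'-\epsilon/2,x_i'+\epsilon/2]$, $i\in I$, are contained in $R_n$;
\item $x'\circ\phi+[-\epsilon/2,\epsilon/2]^J\subset O$.
\end{enumerate}
If $x\in V$ is good and $x\circ\phi\in O$, then $H_n$ occurs for every large $n$ satisfying \eqref{eq:thick}. Hence it occurs infinitely often.

Condition on $\cl F_n$, suppose that $H_n$ occurs, and let $x'$ be the first witness in a fixed enumeration of $V'$. Put $\eta=\epsilon/q$ and
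\[
a=\eta^{-1}\,x'\circ\phi+b\in W.
\]
This vector is spread. Indeed, if $u\ne u'$ and $\phi(u)=\phi(u')$, then $|a_u-a_{u'}|=|b_u-b_{u'}|\ge3$. If $\phi(u)\ne\phi(u')$, then $|a_u-a_{u'}|\ge2q-2|b|\ge3$ by (i).

The covering intervals with $\eta\le z<\epsilon$ which meet a given window have intensity
\[
\gamma\int_\eta^\epsilon(z+\epsilon)z^{-2}dz\le\gamma(\log q+q).
\]
So with conditional probability at least $e^{-\gamma|I|(\log q+q)}$, none of them meets any window. Independently, the covering intervals with $z<\eta$, dilated by $\eta^{-1}$, have the law of those with $z<1$. By Lemma \ref{Lem:Lambda}(a), with probability at least $c(W,\gamma)$ there is a vector $w\in U(a)$ which is $C$-thick for this dilated process.

Suppose that both events occur. Since $\eta(|b|+1)\le\epsilon/2$, the $\eta/2$-neighbourhood of $\eta w_u$ lies in the window around $x'_{\phi(u)}$. This window meets no covering interval with $y>0$ and $z\ge\eta$. As $\eta$ is a power of two, $\eta w$ is thick. It is also injective, and it belongs to $O\cap W$ by (iii). We have shown that
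\[
\Prob(E\mid\cl F_n)\ge e^{-\gamma|I|(\log q+q)}\,c(W,\gamma)\quad\text{on }H_n.
\]
The bound does not depend on $n$. By L\'evy's zero--one law, $E$ occurs almost surely on $\limsup_nH_n$.
\end{proof}

\subsection{Proofs of Theorem \ref{Thm:alg} and of Theorem \ref{Thm:main}(a) and (d)}

\begin{proof}[Proof of Theorem \ref{Thm:alg}(a)]
Let $X=\{x_1,\ldots,x_m\}\subset(0,\infty)$ have $m\ge1$ elements and $d=d(X)\le\gamma m$. Order it so that $x_1,\ldots,x_d$ is a transcendence basis. For each $j>d$, clear denominators in the minimal polynomial of $x_j$ over $K(x_1,\ldots,x_d)$. This gives a polynomial $P_j$ over $K$ with
\[
P_j(x_1,\ldots,x_d,x_j)=0,\qquad\partial_{d+1}P_j(x_1,\ldots,x_d,x_j)\ne0.
\]
Consider the set of all injective vectors in $(0,\infty)^m$ satisfying these conditions. By the implicit function theorem, it is locally a smooth graph over the first $d$ coordinates. It is therefore a countable union of compact sets with covering numbers $O(\epsilon^{-d})=O(\epsilon^{-\gamma m})$. By Lemma \ref{Lem:polar}, it misses $R^m$ almost surely. There are only countably many choices of $m$, $d$ and the polynomials $P_j$.
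\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}(a)]
If $\gamma<\theta_0$, the pattern is admissible. Apply Lemma \ref{Lem:split} with $\bb R$ as the first subspace, the pattern as the second, and $\phi$ constant. This gives a good vector of the pattern, which is a copy in $R$.

If $\gamma\ge\theta_0$, choose a nonempty $S$ with $r(S)\le\gamma|S|$. By \eqref{eq:trdeg}, a copy $x$ in $R$ would satisfy $d(\{x_i:i\in S\})\le\gamma|S|$, contrary to Theorem \ref{Thm:alg}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:alg}(b) and Theorem \ref{Thm:main}(d)]
Put $N=\lceil1/\gamma\rceil$. Edmonds' theorem \cite{Edm} states that a finite matroid is a union of $N$ independent sets if and only if every subset $X$ has at most $N\operatorname{rank}(X)$ elements. Algebraic independence over $K$ defines a matroid with rank function $d$, and Theorem \ref{Thm:alg}(a) gives $|X|\le Nd(X)$ for finite $X\subset R$.

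Hence every finite subset of $R$ has an $N$-colouring with algebraically independent classes. By compactness of the product space $[N]^R$, so does $R$. The coordinates of a copy of a pattern satisfy a nontrivial linear relation over the associated field $K$, so Theorem \ref{Thm:main}(d) follows.

For the lower bound, note that $\gamma(N-1)<1$. Choose $l\ge2$ so large that $k=(N-1)l+1$ satisfies $\gamma k<l$. The vectors $(P(1),\ldots,P(k))$, where $P$ is a real polynomial of degree less than $l$, form a pattern with $r(S)=\min(|S|,l)$. It has $\theta_0=l/k>\gamma$, so $R$ contains a copy. The $k$ coordinates of this copy lie in the $\bb Q$-span of the $l$ coefficients of $P$. If $R$ is a union of $N-1$ sets, one of them contains $l+1$ of these coordinates and is linearly dependent over $\bb Q$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:main}(b)}

For $S\subset[k]$, an \emph{$S$-edge} is a set $\{x_i:i\in S\}$ of $|S|$ distinct points of $R$, where $x\in V$. Every copy of $V$ in $R$ contains an $S$-edge. The corresponding vectors $(x_i)_{i\in S}$ form a $\sigma$-compact set.

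\begin{proof}
Suppose first that $\gamma\ge\theta_1$. Choose $S$ with $|S|\ge2$ and $r(S)-1\le\gamma(|S|-1)$. Let $R^*$ be the $\sigma$-compact set of least elements of $S$-edges.

Fix $t$, and suppose that $\sigma_t=x_i$ is the least element of the $S$-edge given by $x\in V$. Then $X=\{x_j-x_i:j\in S\setminus\{i\}\}$ is a subset of $(R-\sigma_t)\cap(0,\infty)$. Applying \eqref{eq:trdeg} to $x-x_i\one$ with $P=\{i\}$ gives $d(X)\le r(S)-1\le\gamma|X|$. By Theorem \ref{Thm:alg}(a), this has probability zero. Fubini's theorem gives $L(R^*)=0$ almost surely, and $A=R\setminus R^*$ contains no copy of $V$.

\medskip
Now suppose that $\gamma<\theta_1$. By \eqref{eq:theta}, $V$ is admissible and every $i$ satisfies the hypothesis of Lemma \ref{Lem:power}(b). As in \cite{SS}, we prove a statement with positive probability and then pass to density points.

Fix a spread $a\in V$ with all coordinates at least $2$, and put $U=U(a)$ and $T=|a|+1$. For $\rho>0$ define
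\[
\kappa(\rho)=\inf_B\frac{L(B\cap(0,\rho T])}{L((0,\rho T])}.
\]
The infimum is over open sets $B\subset\bb R$ which contain some coordinate of every vector in the compact set $\rho U\cap R^k$. By compactness it suffices to use finite unions of rational intervals, so $\kappa(\rho)$ is a measurable function of $\sigma$. By scaling, its law does not depend on $\rho$.

We claim that $\Prob(\kappa(1)>0)>0$. Let $G$ be the event that no covering interval has $0<y<T$ and $z\ge1$. It is independent of $\Lambda$, so $G\cap\{\Lambda\ne0\}$ has positive probability. On $G$, the measure $\Lambda$ is carried by $U\cap R^k$. Let $\Lambda^i$ be its $i$th marginal, and put
\[
Y_n=2^{n\beta}\sum_{i=1}^k\sum_{j\in\bb Z}\Lambda^i\big([j2^{-n},(j+1)2^{-n})\big)^2.
\]
By Lemma \ref{Lem:Lambda}(b) and Fatou's lemma, $Y=\liminf_nY_n$ is almost surely finite. For compact $F\subset R$, the Cauchy--Schwarz inequality gives $\Lambda^i(F)^2\le2^{-n\beta}D_n(F)Y_n$. Lemma \ref{Lem:box} then yields
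\[
\Lambda^i(F)^2\le c\,Y\,L(F).
\]
On $G$, this extends to all Borel sets by inner regularity. Every $B$ in the definition of $\kappa(1)$ therefore satisfies
\[
\Lambda(U)\le\sum_{i=1}^k\Lambda^i(B\cap(0,T])\le k\big(c\,Y\,L(B\cap(0,T])\big)^{1/2}.
\]
Thus $\kappa(1)>0$ almost surely on $G\cap\{\Lambda\ne0\}$, which proves the claim.

Choose $\kappa_0>0$ with $\Prob(\kappa(1)\ge\kappa_0)>0$. By the reverse Fatou lemma, the event $\{\limsup_n\kappa(2^{-n})\ge\kappa_0\}$ has positive probability. For each $s>0$ it is determined by $(\sigma_u)_{u\le s}$, so it has probability one by Blumenthal's law. Let $\kappa_t$ be defined like $\kappa$, but from $\sigma_{t+\cdot}-\sigma_t$. By Fubini's theorem, almost surely,
\begin{equation}\label{eq:kappa}
\limsup_{n\to\infty}\kappa_t(2^{-n})\ge\kappa_0\quad\text{for Lebesgue-almost every }t.
\end{equation}

Assume \eqref{eq:kappa}, and suppose that a Borel set $A\subset R$ with $L(A)>0$ contains no copy of $V$. We may take $A$ compact. Since $\one\in V$, the open set $\bb R\setminus(A-\sigma_t)$ is allowed in the definition of $\kappa_t(\rho)$ for all $t$ and $\rho$. Hence
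\[
\kappa_t(\rho)\le\frac{L((\sigma_t,\sigma_t+\rho T]\setminus A)}{L((\sigma_t,\sigma_t+\rho T])}.
\]
The preimage of $(\sigma_t,\sigma_t+\rho T]$ under $\sigma$ is an interval with left endpoint $t$, whose length tends to $0$ with $\rho$. So the ratio tends to $0$ at every Lebesgue density point $t$ of $\sigma^{-1}(A)$. These points have measure $L(A)>0$, contradicting \eqref{eq:kappa}.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:main}(c)}

We first construct the trees of patterns. Let $I_n=[k]^n$ be the set of words of length $n$. Choose $s_n\in I_n$, $n\ge0$, so that every finite word is a prefix of some $s_n$. Put $V_0=\bb R^{I_0}=\bb R$ and
\[
V_{n+1}=\Big\{x\in\bb R^{I_{n+1}}:\ (x_{wi})_{w\in I_n}\in V_n\text{ for each }i\in[k],\quad(x_{s_ni})_{i\in[k]}\in V\Big\}.
\]
Thus $V_{n+1}$ consists of $k$ elements of $V_n$, joined by one instance of $V$ at the vertex $s_n$. Let $\phi_n:I_{n+1}\to I_n$ delete the last letter. Since $\one\in V$, we have $x\circ\phi_n\in V_{n+1}$ for $x\in V_n$, and $\one\in V_n$ for all $n$.

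\begin{Lem}\label{Lem:tree}
For every $n$ and every nonempty $S\subset I_n$,
\[
r_{V_n}(S)\ge1+\theta_1(|S|-1).
\]
In particular, if $\gamma\le\theta_1$, then every $V_n$ is admissible.
\end{Lem}
\begin{proof}
The case $n=0$ is clear. For a nonempty $S\subset I_{n+1}$, put $S_i=\{w\in I_n:wi\in S\}$ and $P=\{i:S_i\ne\emptyset\}$. The elements of $V_{n+1}$ are exactly the vectors with blocks
\[
(x_{wi})_{w\in I_n}=v_i\one+x^{(i)},\qquad i\in[k],
\]
where $v\in V$, and $x^{(1)},\ldots,x^{(k)}$ are arbitrary elements of $V_n$ which vanish at $s_n$.

Project $V_{n+1}$ onto $\bb R^S$, and map this projection to $\prod_{i\in P}(\bb R^{S_i}/\bb R\one)$. The image has dimension $\sum_{i\in P}(r_{V_n}(S_i)-1)$. The kernel contains the vectors $(v_i\one)_{i\in P}$ with $v\in V$, which form a space of dimension $r_V(P)$. By \eqref{eq:theta} and induction,
\[
r_{V_{n+1}}(S)\ge1+\theta_1(|P|-1)+\theta_1\sum_{i\in P}(|S_i|-1)=1+\theta_1(|S|-1).
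\]
For $|S|=2$ the rank exceeds $1$, so no two coordinates agree identically on $V_n$. Hence $V_n$ contains an injective vector. If $\gamma\le\theta_1$, then $r_{V_n}(S)\ge\gamma|S|+\beta>\gamma|S|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}(c)]
Suppose that $\gamma\le\theta_1$. By Lemma \ref{Lem:tree}, almost surely the conclusions of Lemma \ref{Lem:split} hold for all the triples $(V_n,V_{n+1},\phi_n)$. The rest of the argument is deterministic.

For a good vector $x$, let $g(x)>0$ be the minimum of its coordinates and their pairwise distances. Choose good vectors $x^n\in V_n$ recursively so that
\[
|x^{n+1}-x^n\circ\phi_n|\le2^{-n-3}\min_{l\le n}g(x^l).
\]
For an infinite word $\xi\in[k]^{\bb N}$, write $\xi|n$ for its prefix of length $n$ and set
\[
f(\xi)=\lim_{n\to\infty}x^n_{\xi|n}.
\]
The convergence is uniform, so $f$ is continuous. Also $|f(\xi)-x^n_{\xi|n}|\le g(x^n)/4$ for every $n$, so $f$ is positive and injective. Since $R$ is closed in $(0,\infty)$, the values of $f$ lie in $R$.

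By induction on $m>n$, every $x\in V_m$ satisfies $(x_{s_niw})_{i\in[k]}\in V$ for all words $w$ of length $m-n-1$. As $V$ is closed, it follows that
\begin{equation}\label{eq:G0}
\big(f(s_n\,i\,\xi)\big)_{i\in[k]}\ \text{ is a copy of }V\text{ in }R\qquad\text{for all }n\ge0,\ \xi\in[k]^{\bb N}.
\end{equation}

We finish with the category argument of \cite{KST}. Let $R=\bigcup_jA_j$ with each $A_j$ Borel. Some $f^{-1}(A_j)$ is nonmeagre, and is therefore comeagre in the cylinder of some finite word $u$. Choose $n$ such that $u$ is a prefix of $s_n$. For each $i$, the map $\xi\mapsto s_ni\xi$ is a homeomorphism onto an open subset of this cylinder. So for comeagre many $\xi$, all $k$ points $f(s_ni\xi)$ lie in $A_j$. By \eqref{eq:G0}, $A_j$ contains a copy of $V$.

\medskip
Now suppose that $\gamma>\theta_1$. For nonempty $P\subset[k]$ put $e(P)=\gamma(|P|-1)-(r(P)-1)$. Choose $S$ minimal under inclusion with $e(S)>0$. Then $|S|\ge2$, since $e$ vanishes on singletons. Join two points of $R$ if they lie in a common $S$-edge. We show that the components of this graph have bounded size.

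Put $\Delta(X)=d(X)-\gamma|X|$, which is positive for nonempty finite $X\subset R$ by Theorem \ref{Thm:alg}(a). Suppose that an $S$-edge $X'=\{x_i:i\in S\}$ meets $X$ but is not contained in it. Then $P=\{i\in S:x_i\in X\}$ is a nonempty proper subset of $S$. By \eqref{eq:trdeg} and the minimality of $S$,
\[
\Delta(X\cup X')-\Delta(X)\le r(S)-r(P)-\gamma(|S|-|P|)=e(P)-e(S)\le-e(S).
\]
A single point has $\Delta<1$. Starting from one point, we can therefore add fewer than $1/e(S)$ edges in this way. Thus every component has at most $1+k/e(S)$ points.

Colour each point by the number of smaller points in its component. This uses finitely many colours. The points of an $S$-edge receive distinct colours, so no copy of $V$ is monochromatic. Finally, the relation of lying in the same component is $\sigma$-compact. Hence so is the set of points of colour at least $j$, for each $j$, and the colour classes are Borel.
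\end{proof}

\begin{thebibliography}{99}

\bibitem{Bai} S.~Bai. Representations of Hermite processes using local time of intersecting stationary stable regenerative sets. \emph{J. Appl. Probab.} 57 (2020), 1234--1251.

\bibitem{BOW} S.~Bai, T.~Owada and Y.~Wang. A functional non-central limit theorem for multiple-stable processes with long-range dependence. \emph{Stochastic Process. Appl.} 130 (2020), 5768--5801.

\bibitem{BK} I.~Benjamini and G.~Kozma. Arithmetic progressions in the trace of Brownian motion in space. arXiv:1810.10077.

\bibitem{Ber} J.~Bertoin. Subordinators: examples and applications. In \emph{Lecture Notes in Math.} 1717, Springer, 1999, 1--91.

\bibitem{BP} J.~Bertoin and J.~Pitman. Two coalescents derived from the ranges of stable subordinators. \emph{Electron. J. Probab.} 5 (2000), no.~7.

\bibitem{CG} D.~Conlon and W.~T.~Gowers. Combinatorial theorems in sparse random sets. \emph{Ann. of Math.} 184 (2016), 367--454.

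\bibitem{Edm} J.~Edmonds. Minimum partition of a matroid into independent subsets. \emph{J. Res. Nat. Bur. Standards} 69B (1965), 67--72.

\bibitem{FFS} P.~J.~Fitzsimmons, B.~Fristedt and L.~A.~Shepp. The set of real numbers left uncovered by random covering intervals. \emph{Z. Wahrsch. Verw. Gebiete} 70 (1985), 175--189.

\bibitem{Fou} W.~L.~Fouch\'e. Diophantine properties of Brownian motion: recursive aspects. arXiv:1409.1752.

\bibitem{KST} A.~S.~Kechris, S.~Solecki and S.~Todorcevic. Borel chromatic numbers. \emph{Adv. Math.} 141 (1999), 1--44.

\bibitem{Kel} T.~Keleti. A 1-dimensional subset of the reals that intersects each of its translates in at most a single point. \emph{Real Anal. Exchange} 24 (1998/99), 843--844.

\bibitem{Kin} J.~F.~C.~Kingman. An intrinsic description of local time. \emph{J. London Math. Soc.} 6 (1973), 725--731.

\bibitem{KMY} P.~Kosenko, J.~M.~Medina and A.~Yavicoli. Point configurations in Brownian traces. arXiv:2610.04000.

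\bibitem{LP} I.~{\L}aba and M.~Pramanik. Arithmetic progressions in sets of fractional dimension. \emph{Geom. Funct. Anal.} 19 (2009), 429--456.

\bibitem{LPe} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.

\bibitem{Lec} D.~Lecomte. A dichotomy characterizing analytic digraphs of uncountable Borel chromatic number in any dimension. \emph{Trans. Amer. Math. Soc.} 361 (2009), 4181--4193.

\bibitem{Man} B.~B.~Mandelbrot. Renewal sets and random cutouts. \emph{Z. Wahrsch. Verw. Gebiete} 22 (1972), 145--157.

\bibitem{Poi} B.~Poizat. Le carr\'e de l'\'egalit\'e. \emph{J. Symbolic Logic} 64 (1999), 1339--1355.

\bibitem{RRS} C.~Reiher, V.~R\"odl and M.~Sales. Colouring versus density in integers and Hales--Jewett cubes. arXiv:2311.08556.

\bibitem{RR95} V.~R\"odl and A.~Ruci\'nski. Threshold functions for Ramsey properties. \emph{J. Amer. Math. Soc.} 8 (1995), 917--942.

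\bibitem{RR97} V.~R\"odl and A.~Ruci\'nski. Rado partition theorem for random subsets of integers. \emph{Proc. London Math. Soc.} 74 (1997), 481--502.

\bibitem{Sch} M.~Schacht. Extremal results for random discrete structures. \emph{Ann. of Math.} 184 (2016), 333--365.

\bibitem{Shm} P.~Shmerkin. Salem sets with no arithmetic progressions. \emph{Int. Math. Res. Not.} (2017), no.~7, 1929--1941.

\bibitem{SS} P.~Shmerkin and V.~Suomala. Patterns in random fractals. \emph{Amer. J. Math.} 142 (2020), 683--749.

\end{thebibliography}

\end{document}
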